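\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

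\begin{document}
\title{Lech's conjecture beyond flat extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,\n)$ be a local ring of equal characteristic and dimension $d$, and let $I$ be an $\n$-primary ideal. We prove that $e(I)\leq l(S/I)\cdot e(S)$ whenever $I^j/I^{j+1}$ is free over $S/I$ for all $j<d$. Lech's conjecture, recently proved by OpenAI, corresponds to the case where $I$ is the extension of the maximal ideal along a flat local map. Our number of freeness conditions is optimal up to a constant factor. We also prove that $e(R)\leq e(S)$ for a module-finite local map $R\to S$ in equal characteristic, provided that some $S$-module, not necessarily finitely generated, is faithfully flat over $R$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Lec60}, Lech proved that every $\n$-primary ideal $I$ of a $d$-dimensional local ring $(S,\n)$ satisfies
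\begin{equation}
\label{eq:Lech}
e(I)\leq d!\cdot l(S/I)\cdot e(S),
\end{equation}
and he raised the following problem.

\begin{conjecture}[Lech's conjecture]
\label{conj:Lech}
The inequality $e(R)\leq e(S)$ holds for every flat local map $(R,\m)\to(S,\n)$ of local rings.
\end{conjecture}

Lech settled the cases where $\dim R\leq 2$ or $S/\m S$ is a complete intersection \cite{Lec60}, \cite{Lec64}. In equal characteristic, Ma proved $e(R)\leq\max\{1,d!/2^d\}\cdot e(S)$ with $d=\dim R$, which gives the conjecture in dimension three \cite{Ma17}. Graded cases were obtained in \cite{Ma23} and \cite{Men21}. In September 2026 the conjecture was proved in all dimensions and characteristics by OpenAI \cite{OAI26}.

The conjecture reduces to the case where $I=\m S$ is $\n$-primary. Then $e(I)=l(S/I)\cdot e(R)$, so the conjecture says that the factor $d!$ in (\ref{eq:Lech}) can be deleted for such an ideal. Our main theorem shows that, in equal characteristic, this has nothing to do with the existence of $R$. It follows from a condition on the Artinian ring $S/I^d$.

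\begin{theorem}
\label{thm:main}
Let $(S,\n)$ be a local ring of equal characteristic and dimension $d$, and let $I$ be an $\n$-primary ideal. If $I^j/I^{j+1}$ is a free $S/I$-module for all $j<d$, then
$$e(I)\leq l(S/I)\cdot e(S).$$
\end{theorem}

Ideals with $I/I^2$ free were studied by Lech \cite{Lec64} and Hanes \cite{Han01}. If all the modules $I^j/I^{j+1}$ are free, then $S$ is normally flat along $I$ in the sense of Hironaka. Meng \cite{Men21} calls such ideals strongly Lech-independent, and used them to study Conjecture \ref{conj:Lech}. For them we obtain the following.

\begin{corollary}
\label{cor:normally flat}
Let $(S,\n)$ be a local ring of equal characteristic, and let $I\subseteq\n$ be an ideal such that $\gr_IS$ is flat over $S/I$. Then the special fiber ring $\bigoplus_jI^j/\n I^j$ has multiplicity at most $e(S)$.
\end{corollary}

If $I=\m S$ for a flat local map, then the special fiber ring has multiplicity $e(R)$, and we recover Conjecture \ref{conj:Lech} in equal characteristic. Normally flat ideals need not arise in this way; see Example \ref{ex:Meng}.

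We also estimate what happens with fewer freeness conditions. Let $C(d,r)$ be the supremum of the ratios $e(I)/(l(S/I)\cdot e(S))$, where $S$ has equal characteristic and dimension $d$, and $I$ is $\n$-primary with $I^j/I^{j+1}$ free for all $j<r$. Theorem \ref{thm:main} says that $C(d,r)=1$ for $r\geq d$.

\begin{theorem}
\label{thm:lower order}
For $1\leq r<d$ we have
$$\frac{d!}{r^d}\leq C(d,r)\leq\frac{r^{r+1}}{r!}\cdot\frac{d!}{r^d}.$$
\end{theorem}

In particular $C(d,r)>1$ for $r\leq d/3$, so the number of conditions in Theorem \ref{thm:main} must grow linearly with $d$. For $r=1$ both bounds equal the constant in (\ref{eq:Lech}). For $r=2$ the lower bound is the constant $d!/2^d$ of \cite{Ma17}.

The same method weakens the flatness hypothesis in a second way.

\begin{theorem}
\label{thm:flat module}
Let $(R,\m)\to(S,\n)$ be a module-finite local map of local rings of equal characteristic. Suppose that some $S$-module, not necessarily finitely generated, is faithfully flat over $R$. Then $e(R)\leq e(S)$.
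\end{theorem}

This applies whenever $S$ maps to a faithfully flat $R$-algebra, that is, to the finite local maps that are coverings for the fpqc topology; see \cite{AF22} for such coverings. Hypotheses of this kind were studied for the embedding dimension by Brochard \cite{Bro17}.

We briefly compare our method with earlier ones. The proof in \cite{OAI26}, which continues the approach of \cite{IMW22}, is an Euler characteristic estimate for a finite free complex of length $d$ with finite length homology and deep differentials. Our hypotheses do not supply such a complex. They supply a \emph{map} from a Koszul complex, whose Euler characteristic we know, to a complex with deep differentials, whose homology we do not control. We take from \cite{OAI26} the idea of combining Frobenius with the vector bundles of Eisenbud and Schreyer \cite{ES09}; related Segre products occur in \cite{Ma23}. We choose different bundles, and replace the Euler characteristic computation by an argument in the style of the canonical element theorem \cite{Hoc83}. This loses a factor of $d$, which we remove by taking tensor powers.

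Tensor powers need a ground field. So, unlike \cite{OAI26}, we prove nothing in mixed characteristic. We also do not determine $C(d,r)$ exactly for $2\leq r<d$, and we do not settle the corresponding question on Hilbert functions from \cite{Lec64}.

Section 2 contains preliminaries. In Section 3 we state our technical result, Theorem \ref{thm:technical}, and deduce from it all the results above. We prove Theorem \ref{thm:technical} in characteristic $p>0$ in Section 4, and in characteristic $0$ in Section 5.

\section{Preliminaries on multiplicities}

Local rings are Noetherian. We write $l(M)$ for the length and $\nu(M)$ for the minimal number of generators of a module. For an ideal $I\subseteq S$ we set $I^n=S$ when $n\leq0$. A prime $\p$ of $S$ is \emph{top-dimensional} if $\dim S/\p=\dim S$.

\subsection{Hilbert--Samuel multiplicity}
If $\dim S=d$ and $I$ is $\n$-primary, then $e(I)=\lim_t d!\cdot l(S/I^t)/t^d$ and $e(S)=e(\n)$. We need Nagata's localization theorem; see \cite{Nag62} or \cite[Theorem 2.1]{Ma17}.

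\begin{theorem}
\label{thm:localization}
If $S$ is a complete local ring and $\p$ is a prime with $\dim S/\p+\dim S_\p=\dim S$, then $e(S_\p)\leq e(S)$.
\end{theorem}

A local ring $S$ of equal characteristic has a flat local extension $S'$, with maximal ideal $\n S'$, that is complete with algebraically closed residue field. This extension preserves lengths, dimensions and multiplicities. So we can usually work in the following situation.

\begin{setup}
\label{setup}
The local ring $(S,\n)$ is complete of dimension $d$, with an algebraically closed coefficient field $k$. The ideal $I$ is $\n$-primary, and $\uz=z_1,\dots,z_d$ generates a minimal reduction of $I$, say $I^{\rho+1}=(\uz)I^\rho$. Thus $S$ is module-finite over $A=k[[\uz]]$, and $e(I)=\rank_AS$. The top-dimensional primes of $S$ are those that contract to zero in $A$.
\end{setup}

\subsection{Koszul complexes}

\begin{definition}
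Let $S$ be a local ring of dimension $d$. A \emph{Koszul pair} $(L,\uy)$ consists of a finitely generated $S$-module $L$ that is free at every top-dimensional prime, and commuting endomorphisms $\uy=y_1,\dots,y_d$ of $L$ such that $L/(\uy)L$ has finite length.
\end{definition}

In Setup \ref{setup}, the freeness condition says that multiplication on $L$ by some nonzero element of $A$ factors through a finite free $S$-module.

Let $B\subseteq\End_S(L)$ be the $S$-algebra generated by $\uy$. It is commutative and module-finite over $S$. Since $L$ is a faithful $B$-module, $B/(\uy)$ has finite length. For a finitely generated $B$-module $X$, let $K_\bullet(\uy,X)$ be the Koszul complex and $\chi(\uy,X)$ its Euler characteristic, with lengths taken over $S$. By Serre's theorem \cite[Chapter IV]{Ser00},
\begin{equation}
\label{eq:Serre}
\chi(\uy,X)=\lim_{t\to\infty}d!\cdot\frac{l(X/(\uy)^tX)}{t^d}.
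\end{equation}
So $\chi(\uy,-)$ is additive and nonnegative, and it vanishes on modules of dimension less than $d$.

\begin{lemma}
\label{lem:rank}
Let $(L,\uy)$ be a Koszul pair. Let $U$ be a finitely generated $S$-module with $l(U_\p)=r\cdot l(S_\p)$ for every top-dimensional prime $\p$. Then $\chi(\uy,L\otimes_SU)=r\cdot\chi(\uy,L)$.
\end{lemma}
\begin{proof}
For a finitely generated $S$-module $N$, the $B$-module $\Tor_1^S(L,N)$ has dimension less than $d$. Hence $N\mapsto\chi(\uy,L\otimes N)$ is additive, and it vanishes when $\dim N<d$. Now compare prime filtrations of $U$ and $S^r$.
\end{proof}

For a finitely generated $B$-module $X$, the \emph{limit closure} of $(\uy)X$ is the submodule
$$X^{\lim}=\{\zeta\in X\mid (y_1\cdots y_d)^{t}\zeta\in(y_1^{t+1},\dots,y_d^{t+1})X\text{ for some }t\geq0\}.$$
The next two facts are familiar from work on the monomial and canonical element conjectures; compare \cite{Hoc83}.

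\begin{lemma}
\label{lem:limit closure}
Suppose that $d\geq2$.
\begin{enumerate}
\item We have $l(X/X^{\lim})\leq\chi(\uy,X)$.
\item Let $\zeta\in X^{\lim}$ and $z_1,\dots,z_d\in\n$. For some $n\geq1$ there is a map of complexes $\psi\colon K_\bullet(z_1^n,\dots,z_d^n,S)\to K_\bullet(\uy,X)$ with $\psi_0(1)=\zeta$ and $\psi_d=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $\sum_{|\mu|=t}y^\mu\zeta_\mu\in(\uy)^{t+1}X$. Then for each $\mu$ we have $y^\mu\zeta_\mu\in(y_1^{\mu_1+1},\dots,y_d^{\mu_d+1})X$. Multiplying by $\prod_iy_i^{t-\mu_i}$ shows that $\zeta_\mu\in X^{\lim}$. Therefore $(\uy)^tX/(\uy)^{t+1}X$ maps onto a direct sum of $\binom{t+d-1}{d-1}$ copies of $X/X^{\lim}$. Now apply (\ref{eq:Serre}).

(2) Choose $t$ as in the definition of $X^{\lim}$, and put $K'_\bullet=K_\bullet(y_1^{t+1},\dots,y_d^{t+1},B)$. Write $\epsilon_J$, for $J\subseteq\{1,\dots,d\}$, for the Koszul basis, and put $y_J=\prod_{i\in J}y_i$. The rule $\epsilon_J\mapsto y_J^t\zeta\epsilon_J$ defines a map of complexes $\psi'\colon K'_\bullet\to K_\bullet(\uy,X)$. By the choice of $t$, we have $\psi'_d=h\partial$ for some $h\colon K'_{d-1}\to K_d(\uy,X)$. Replace $\psi'_d$ by $0$ and $\psi'_{d-1}$ by $\psi'_{d-1}-\partial h$. The result is again a map of complexes, and $\psi'_0$ is unchanged because $d\geq2$.

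For large $n$, every $z_i^n$ lies in $(y_1^{t+1},\dots,y_d^{t+1})B$. This gives a map $K_\bullet(z_1^n,\dots,z_d^n,S)\to K'_\bullet$ sending $1$ to $1$, and we take $\psi$ to be the composite.
\end{proof}

\subsection{Segre modules}
The following modules are the modules of sections of the bundles in \cite[Theorem 6.1]{ES09}.

\begin{lemma}
\label{lem:Segre}
Let $k$ be a field, $d\geq2$, and let $0=n_1\leq n_2\leq\dots\leq n_{d-1}$ be integers. There is a finitely generated torsion-free graded module $V$ of rank $(d-1)!$ over $k[z_1,\dots,z_d]$ such that:
\begin{enumerate}
\item $V_t=0$ for $t<0$, and $\dim_kV_t=\prod_{j=1}^{d-1}(t+n_j+1)$ for $t\geq0$;
\item $H^0_{(\uz)}(V)=0$, and $H^j_{(\uz)}(V)_t=0$ whenever $1\leq j\leq d-1$ and $t<-n_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi=(\mathbb{P}^1_k)^{d-1}$, with coordinates $(u_j:v_j)$. The $d$ coefficients of $\prod_j(u_jT+v_j)$ are sections of the ample bundle $\mathcal{O}(1,\dots,1)$ without common zero. They define a finite surjective map $\Pi\to\mathbb{P}^{d-1}_k$. Let $z_1,\dots,z_d$ act through these sections on
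$$V=\bigoplus_{t\in\mathbb{Z}}H^0\bigl(\Pi,\mathcal{O}(t+n_1,\dots,t+n_{d-1})\bigr).$$
Then $V$ is finitely generated and torsion-free, and it satisfies (1). Its Hilbert polynomial is monic of degree $d-1$, so its rank is $(d-1)!$.

Since $V$ is the full module of sections of a sheaf on $\mathbb{P}^{d-1}_k$, its local cohomology vanishes for $j=0,1$. For $j\geq2$,
$$H^j_{(\uz)}(V)_t=H^{j-1}\bigl(\Pi,\mathcal{O}(t+n_1,\dots,t+n_{d-1})\bigr).$$
By the K\"unneth formula, this vanishes unless exactly $j-1$ of the integers $t+n_i$ are negative. If $j\leq d-1$ and $t<-n_j$, then at least $j$ of them are negative.
\end{proof}

\section{Filtered complexes}

In this section we translate each of our hypotheses into the existence of a map from a Koszul complex to a complex of the following kind.

\begin{definition}
Let $I$ be an ideal of $S$. An \emph{$I$-filtered complex} is a complex $G_\bullet=(\cdots\to G_1\to G_0)$ of finite free $S$-modules with chosen bases, and an integer weight $w(g)$ for each basis element $g$, such that:
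\begin{enumerate}
\item the basis elements of $G_0$ have weight $0$;
\item the coefficient of $g'$ in $\partial g$ lies in $I^{w(g)-w(g')}$.
\end{enumerate}
It has \emph{type} $(a_1,\dots,a_d)$ if, for $1\leq i\leq d$, all weights in $G_i$ are at least $a_i$.
\end{definition}

For example, suppose that $\partial_1,\dots,\partial_d$ have entries in $I$. Giving weight $\min\{i,d\}$ to a basis of $G_i$ makes $G_\bullet$ an $I$-filtered complex of type $(1,2,\dots,d)$.

Our main technical result, proved in Sections 4 and 5, is the following.

\begin{theorem}
\label{thm:technical}
Let $(S,\n)$ be a local ring of equal characteristic and dimension $d$, and let $I$ be $\n$-primary. Let $(L,\uy)$ be a Koszul pair, and let $G_\bullet$ be an $I$-filtered complex of type $(a_1,\dots,a_d)$, where $1=a_1\leq\dots\leq a_d$ are integers. Suppose that there is a map of complexes $\phi\colon K_\bullet(\uy,L)\to G_\bullet$ with $\phi_0$ surjective.
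\begin{enumerate}
\item If $d\geq2$, then $\displaystyle\chi(\uy,L)\geq\frac{a_1\cdots a_{d-1}}{d!}\cdot\rank G_0\cdot e(I)$.
\item If $a_i=i$ for all $i$, then $\chi(\uy,L)\geq\rank G_0\cdot e(I)$.
\end{enumerate}
\end{theorem}

\subsection{Modules of finite length}

\begin{proposition}
\label{prop:finite length}
In Setup \ref{setup}, let $W$ be an $S$-module of finite length. Suppose that $W$ has a free resolution $G_\bullet$ with $\rank G_0=\nu(W)$ that is $I$-filtered of type $(a_1,\dots,a_d)$, where $1=a_1\leq\dots\leq a_d$.
\begin{enumerate}
\item If $d\geq2$, then $a_1\cdots a_{d-1}\cdot\nu(W)\cdot e(I)\leq d!\cdot l(W)\cdot e(S)$.
\item If $a_i=i$ for all $i$, then $\nu(W)\cdot e(I)\leq l(W)\cdot e(S)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\ux=x_1,\dots,x_d$ generate a minimal reduction of $\n$. Let $L=S\otimes_kW$, a free $S$-module through the first factor, and put
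$$y_i=x_i\otimes1-1\otimes x_i.$$
A composition series of $W$ induces a filtration of $K_\bullet(\uy,L)$ with $l(W)$ factors, each isomorphic to $K_\bullet(\ux,S)$. Hence $(L,\uy)$ is a Koszul pair, and $\chi(\uy,L)=l(W)\cdot e(S)$.

The multiplication map $L\to W$ is an $S$-linear surjection that kills $(\uy)L$. Since $K_\bullet(\uy,L)$ consists of free modules, this map lifts to $\phi\colon K_\bullet(\uy,L)\to G_\bullet$. As $\rank G_0=\nu(W)$, Nakayama's lemma shows that $\phi_0$ is surjective. Now apply Theorem \ref{thm:technical}.
\end{proof}

In particular, (2) applies whenever the first $d$ differentials in the minimal resolution of $W$ have entries in $I$. For Theorem \ref{thm:main} we use a resolution that need not be minimal.

\begin{lemma}
\label{lem:resolution}
In Setup \ref{setup}, let $r\geq1$ and suppose that $I^j/I^{j+1}$ is free over $S/I$ for all $j<r$. Then $S/I$ has an $I$-filtered free resolution $G_\bullet$ with $G_0=S$ in which all weights in $G_i$ are at least $\min\{i,r\}$.
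\end{lemma}
\begin{proof}
Let $E_\bullet$ be the minimal graded free resolution of $S/I$ over $\gr_IS$. Let $Z_i$ be the image of $E_i\to E_{i-1}$. We claim that $Z_i$ vanishes in degrees less than $\min\{i,r\}$, and that its components of degree less than $r$ are free over $S/I$.

This holds for $Z_1=\bigoplus_{j\geq1}I^j/I^{j+1}$. Assume it for $Z_i$. Then $E_i$ is generated in degrees at least $\min\{i,r\}$. In each degree less than $r$, the map $E_i\to Z_i$ is a surjection of free $S/I$-modules, so its kernel is free. If $i<r$, then in degree $i$ this map is a minimal free cover of a free module, hence an isomorphism. This proves the claim for $Z_{i+1}$.

We now lift $E_\bullet$ to $S$ in the usual way. A free module with a weighted basis is filtered by the submodules $\bigoplus_gI^{n-w(g)}g$, and its submodules get the induced filtration. Start with $G_0=S$ and $N_1=I$. Suppose that we have $N_i\subseteq G_{i-1}$ with $\gr G_{i-1}=E_{i-1}$ and $\gr N_i=Z_i$. Lifting the homogeneous generators of $Z_i$ gives a filtered map $G_i\to N_i$ whose associated graded map is $E_i\to Z_i$. Since $S$ is complete, this map is surjective on each step of the filtration. So its kernel $N_{i+1}$ satisfies $\gr N_{i+1}=Z_{i+1}$, and we can continue. The weights in $G_i$ are the degrees of the generators of $E_i$.
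\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $d=0$, then $e(I)=l(S)=e(S)$. If $d\geq1$, pass to Setup~\ref{setup}. Apply Lemma \ref{lem:resolution} with $r=d$, and then Proposition \ref{prop:finite length}(2) with $W=S/I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normally flat}]
We may assume that $S$ is complete. Let $\mathcal{F}=\bigoplus_jI^j/\n I^j$, and choose a prime $\p\supseteq I$ with $\dim S/\p=\dim S/I$. Each $I^j/I^{j+1}$ is free of rank $\dim_{S/\n}\mathcal{F}_j$. Therefore
$$\dim S_\p=\dim\mathcal{F}\qquad\text{and}\qquad e(IS_\p)=l(S_\p/IS_\p)\cdot e(\mathcal{F}).$$
Theorem \ref{thm:main} gives $e(\mathcal{F})\leq e(S_\p)$. By flatness, $\dim S=\dim\gr_IS=\dim S/I+\dim\mathcal{F}$. Hence $e(S_\p)\leq e(S)$ by Theorem \ref{thm:localization}.
\end{proof}

\begin{example}
\label{ex:Meng}
Following \cite[Section 4]{Men21}, let $S=k[[t,x,y]]/(t^2,x^2-ty^2)$ and $I=(x,y)$. Assume that $\operatorname{char}k\neq2$. Then $\gr_IS$ is defined over $S/I=k[t]/(t^2)$ by the quadratic form $X^2-tY^2$, so it is flat over $S/I$.

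If $I$ were equal to $\m S$ for a flat local map $(R,\m)\to S$, then $\gr_IS$ would be extended from the field $R/\m$. The discriminant of the form would then be zero or a unit. It is $4t$, so there is no such map.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:lower order}]
For the upper bound, combine Lemma \ref{lem:resolution} with Proposition \ref{prop:finite length}(1). Here $a_i=\min\{i,r\}$, so $a_1\cdots a_{d-1}=r!\cdot r^{d-1-r}$.

For the lower bound, let $P=k[[x_1,\dots,x_d]]$, and let $f_1,\dots,f_n$ generate the ideal $J=(x_1,\dots,x_d)^t$. Put
$$S_1=(P/J^r)[T_1,\dots,T_n]/(T_1,\dots,T_n)^r,$$
and map $S_1$ onto $P/J^r$ by $T_i\mapsto f_i$. Let $S$ be the fiber product $S_1\times_{P/J^r}P$, and let $I\subseteq S$ be generated by the pairs $(T_i,f_i)$.

The ring $S$ is local and module-finite over $P$. The projection $S\to P$ is surjective with kernel of finite length. Thus $\dim S=d$, $e(S)=1$ and $e(I)=e(J)=t^d$.

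On the other hand, $I^r=0\times J^r$ is the kernel of the surjection $S\to S_1$. So $S/I^r=S_1$, with $I/I^r=(T_1,\dots,T_n)$. It follows that $I^j/I^{j+1}$ is free over $S/I=P/J^r$ for $j<r$. Therefore $C(d,r)\geq t^d/\binom{rt+d-1}{d}$, and we let $t\to\infty$.
\end{proof}

\subsection{Flat modules}

\begin{proof}[Proof of Theorem \ref{thm:flat module}]
Let $M$ be an $S$-module that is faithfully flat over $R$. After base change to the completion of $R[t]_{\m[t]}$, we may assume that $R$ is complete with infinite residue field $k$. The map $R\to S$ is injective, so both rings have the same dimension $d$. Let $\ux=x_1,\dots,x_d$ generate a minimal reduction of $\n$, and put $f=[S/\n:k]$. We take lengths over $R$, so that $\chi(\ux,S)=f\cdot e(S)$. Since $M\neq\m M$ and $\m S$ is $\n$-primary, there is an element $u\in M\setminus\n M$.

Choose ideals $0=\fa_0\subseteq\dots\subseteq\fa_n=R$ with $\fa_i=\fa_{i-1}+(b_i)$ and $\fa_i/\fa_{i-1}\cong R_i:=R/\p_i$, where $\p_i$ is prime. Let $M_i=M/\p_iM$, and let $L_i$ be the image of $Su$ in $M_i$. By flatness, multiplication by $b_i$ identifies $M_i$ with $\fa_iM/\fa_{i-1}M$. It therefore embeds $L_i$ in $(Su\cap\fa_iM)/(Su\cap\fa_{i-1}M)$. Hence
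$$f\cdot e(S)\geq\chi(\ux,Su)\geq\sum_i\chi(\ux,L_i).$$
Since $e(R)=\sum_{\dim R_i=d}e(R_i)$, it suffices to prove that $\chi(\ux,L_i)\geq f\cdot e(R_i)$ when $\dim R_i=d$.

Fix such an $i$. As $R_i$ is a domain, $(L_i,\ux)$ is a Koszul pair over $R_i$. The image of $L_i$ in $M_i/\n M_i=M/\n M$ has dimension $f$ over $k$. So there is an $R_i$-linear map $M_i\to k^f$ that kills $\n M_i$ and is surjective on $L_i$. Let $G_\bullet$ be the minimal free resolution of $k^f$ over $R_i$.

For every finitely generated module $Z$ over the complete ring $R_i$, Matlis duality and the flatness of $M_i$ give
$$\Ext^1_{R_i}(M_i,Z)\cong\Tor_1^{R_i}(M_i,Z^\vee)^\vee=0.$$
Applying this to the syzygies of $k^f$, we can lift $M_i\to k^f$, one degree at a time, to a map $K_\bullet(\ux,M_i)\to G_\bullet$. Its restriction to $K_\bullet(\ux,L_i)$ is surjective in degree zero, by Nakayama's lemma. The differentials of $G_\bullet$ have entries in $\m R_i$, so Theorem \ref{thm:technical}(2) gives $\chi(\ux,L_i)\geq f\cdot e(R_i)$.
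\end{proof}

\section{The technical result in characteristic \texorpdfstring{$p>0$}{p>0}}

In this section we prove Theorem \ref{thm:technical} in characteristic $p>0$. The passage to Setup \ref{setup} preserves its hypotheses and conclusions, so we work in that setting. The characteristic is used only in Subsection \ref{subsec:Frobenius}.

\subsection{An inequality for complexes with large weights}

\begin{proposition}
\label{prop:estimate}
In Setup \ref{setup}, suppose that $d\geq2$. There is an integer $\gamma\geq0$, depending only on $A\subseteq S$, with the following property.

Let $s>\gamma$ and $1=a_1\leq\dots\leq a_d$ be integers. Let $(L,\uy)$ be a Koszul pair, let $G_\bullet$ be a $(\uz)$-filtered complex of type $(sa_1,\dots,sa_d)$, and let $\phi\colon K_\bullet(\uy,L)\to G_\bullet$ be a map with $\phi_0$ surjective. Then
$$\chi(\uy,L)\geq\frac{a_1\cdots a_{d-1}}{d!}\cdot\rank G_0\cdot e(I)\cdot(s-\gamma)^d.$$
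\end{proposition}
\begin{proof}
Put $e=e(I)=\rank_AS$. There are $A$-linear maps $\alpha\colon A^e\to S$ and $\beta\colon S\to A^e$, and a nonzero $c\in A$, such that $\alpha\beta$ and $\beta\alpha$ are both multiplication by $c$. We take $\gamma=(d+1)\ord(c)$, where $\ord$ is the $(\uz)$-adic order.

Let $V$ be the module of Lemma \ref{lem:Segre} for $n_j=s(a_j-1)$, and put
$$U=S\otimes_{k[\uz]}V,\qquad X=L\otimes_SU.$$
The module $U$ is free of rank $(d-1)!$ at every top-dimensional prime. Lemmas \ref{lem:rank} and \ref{lem:limit closure}(1) give
\begin{equation}
\label{eq:upper}
l(X/X^{\lim})\leq(d-1)!\cdot\chi(\uy,L).
\end{equation}
We will bound the left side from below.

\medskip
\noindent\emph{Step 1: a double complex.}
Let $(C^\bullet,\delta)$ be the \v{C}ech complex of $V$ on $\uz$, so that $C^0=V$ and $H^j(C^\bullet)=H^j_{(\uz)}(V)$. It is a complex of graded modules. For $t\in\mathbb{Z}$, the quotient $C^\bullet/C^\bullet_{\geq t}$ consists of $(\uz)$-power torsion modules, so it is a complex of $A$-modules. Its $j$-th cohomology is the part of $H^j_{(\uz)}(V)$ in degrees less than $t$. Put
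$$N^\bullet(t)=S\otimes_A(C^\bullet/C^\bullet_{\geq t})=S\otimes_{k[\uz]}(C^\bullet/C^\bullet_{\geq t}).$$
Multiplication by $c$ on $N^\bullet(t)$ factors through $(C^\bullet/C^\bullet_{\geq t})^e$, by means of $\beta$ and $\alpha$. So, by Lemma \ref{lem:Segre}(2), the element $c$ kills $H^0(N^\bullet(t))$ for all $t$. It also kills $H^j(N^\bullet(t))$ whenever $1\leq j\leq d-1$ and $t\leq s-sa_j$.

Now let
$$Q_i^j=\bigoplus_gN^j(s-w(g)),$$
where $g$ runs over the basis of $G_i$. Since $G_\bullet$ is $(\uz)$-filtered, $Q_\bullet^\bullet$ is a quotient of the double complex $G_\bullet\otimes_{k[\uz]}C^\bullet$, with commuting differentials $\partial$ and $\delta$. It has the following properties:
\begin{enumerate}
\item[(a)] $c$ kills $H^j(Q_j^\bullet)$ for $0\leq j\leq d-1$;
\item[(b)] $Q_1^0=0$;
\item[(c)] $Q_0^0=G_0\otimes_A(V/V_{\geq s})$.
\end{enumerate}
Property (a) holds because, for $j\geq1$, the weights in $G_j$ are at least $sa_j$. Property (b) holds because the weights in $G_1$ are at least $s$ and $V=V_{\geq0}$.

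\medskip
\noindent\emph{Step 2: the image of the limit closure.}
The map $\phi_0$ induces a surjection $\pi\colon X\to Q_0^0$. We claim that
\begin{equation}
\label{eq:claim}
c^d\cdot\pi(X^{\lim})=0.
\end{equation}
Let $\zeta\in X^{\lim}$. Composing the map in Lemma \ref{lem:limit closure}(2) with $\phi\otimes U$, we get a map of complexes
$$\Psi\colon K_\bullet(z_1^n,\dots,z_d^n,S)\to G_\bullet\otimes_SU=G_\bullet\otimes_{k[\uz]}V$$
with $\Psi_d=0$. Let $\eta_j\in Q_j^j$ be the image of the \v{C}ech cochain $(\Psi(\epsilon_J)/z_J^n)_{|J|=j}$, where $z_J=\prod_{i\in J}z_i$. Because $\Psi$ is a map of complexes, we have
$$\eta_0=\pi(\zeta),\qquad\delta\eta_j=\partial\eta_{j+1}\quad(0\leq j<d),\qquad\eta_d=0.$$

By descending induction on $j$, we construct $\theta_j\in Q_j^{j-1}$ such that
\begin{equation}
\label{eq:zigzag}
c^{d-j}\eta_j=\delta\theta_j+c\cdot\partial\theta_{j+1}\qquad(0\leq j\leq d).
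\end{equation}
Start with $\theta_d=0$ and $\theta_{d+1}=0$. If (\ref{eq:zigzag}) holds for $j+1$, then
$$\delta(c^{d-j-1}\eta_j-\partial\theta_{j+1})=\partial(c^{d-j-1}\eta_{j+1}-\delta\theta_{j+1})=c\cdot\partial\partial\theta_{j+2}=0.$$
By (a), the element $c\cdot(c^{d-j-1}\eta_j-\partial\theta_{j+1})$ is of the form $\delta\theta_j$. This completes the induction.

Finally, $\theta_0=0$ because $C^{-1}=0$, and $\theta_1=0$ by (b). So $c^d\eta_0=0$, which proves (\ref{eq:claim}).

\medskip
\noindent\emph{Step 3: counting lengths.}
By (\ref{eq:claim}), the module $X/X^{\lim}$ maps onto $c^dQ_0^0$. Write $\overline{V}=V/V_{\geq s}$. The image of $c^d(S\otimes_A\overline{V})$ under $\beta\otimes1$ contains $(c^{d+1}\overline{V})^e$. Hence, by (c),
$$l(X/X^{\lim})\geq\rank G_0\cdot e\cdot\dim_k(c^{d+1}\overline{V}).$$
Since $V$ is torsion-free and $c^{d+1}$ has order $\gamma$, the kernel of $c^{d+1}$ on $\overline{V}$ is $V_{\geq s-\gamma}/V_{\geq s}$. For $0\leq t<s$ we have
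$$t+n_j+1=t+1+s(a_j-1)\geq a_j(t+1).$$
So Lemma \ref{lem:Segre}(1) gives
$$\dim_k(c^{d+1}\overline{V})=\sum_{t=0}^{s-\gamma-1}\dim_kV_t\geq a_1\cdots a_{d-1}\sum_{t=1}^{s-\gamma}t^{d-1}\geq a_1\cdots a_{d-1}\cdot\frac{(s-\gamma)^d}{d}.$$
Together with (\ref{eq:upper}), these inequalities prove the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:technical}(1) in characteristic \texorpdfstring{$p>0$}{p>0}}
\label{subsec:Frobenius}
Let $q$ be a power of $p$. Let $F^*$ denote base change along the $q$-th power map $F\colon S\to S$. Then $(F^*L,F^*\uy)$ is a Koszul pair, and
$$F^*\phi\colon K_\bullet(F^*\uy,F^*L)\to F^*G_\bullet$$
is surjective in degree zero.

Since $k$ is perfect, $F_*S$ is a finitely generated $S$-module and $F_*$ preserves lengths. For a top-dimensional prime $\p$ we have $[\kappa(\p):\kappa(\p)^q]=q^d$, so $l((F_*S)_\p)=q^d\cdot l(S_\p)$. Lemma \ref{lem:rank} gives
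$$\chi(F^*\uy,F^*L)=\chi(\uy,L\otimes_SF_*S)=q^d\cdot\chi(\uy,L).$$

Next, $I^n\subseteq(\uz)^{n-\rho}S$ for all $n$. So the coefficient of $g'$ in $\partial g$, computed in $F^*G_\bullet$, lies in $(\uz)^{qw(g)-qw(g')-\rho}S$. Give a basis element $g$ of $F^*G_i$ the weight $qw(g)-\rho i$. This makes $F^*G_\bullet$ a $(\uz)$-filtered complex. It has type $(sa_1,\dots,sa_d)$ with $s=q-\rho d$, since $qa_i-\rho i\geq sa_i$ for $1\leq i\leq d$.

For large $q$, Proposition \ref{prop:estimate} now yields
$$q^d\cdot\chi(\uy,L)\geq\frac{a_1\cdots a_{d-1}}{d!}\cdot\rank G_0\cdot e(I)\cdot(q-\rho d-\gamma)^d.$$
Divide by $q^d$ and let $q\to\infty$.\qed

\subsection{Proof that (1) implies (2) in Theorem \ref{thm:technical}}
\label{subsec:tensor}
If $d=0$, then (2) says that $l(L)\geq l(G_0)$, which is clear. Let $d\geq1$. We may discard the terms $G_i$ with $i>d$.

For $m\geq2$, let $S^{(m)}$, $L^{(m)}$, $G^{(m)}_\bullet$ and $\phi^{(m)}$ be the $m$-fold completed tensor powers over $k$. Recall that the completed tensor product over $k$ is exact on finitely generated modules, and that it agrees with $\otimes_k$ on modules of finite length \cite[Chapter V]{Ser00}.

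The ring $S^{(m)}$ is complete local of dimension $md$. It is module-finite of rank $e(I)^m$ over the power series ring in the $m$ copies of $\uz$. These copies generate a reduction of the ideal $I^{(m)}$ generated by the $m$ copies of $I$. Hence $e(I^{(m)})=e(I)^m$.

Let $\uy^{(m)}$ consist of the $m$ copies of $\uy$. Then $K_\bullet(\uy^{(m)},L^{(m)})$ is the completed tensor power of $K_\bullet(\uy,L)$. By the K\"unneth formula, it has finite length homology and Euler characteristic $\chi(\uy,L)^m$. If multiplication by $0\neq b\in A$ on $L$ factors through a finite free module, then so does multiplication by $b\otimes\dots\otimes b$ on $L^{(m)}$. So $(L^{(m)},\uy^{(m)})$ is a Koszul pair.

Finally, give the basis element $g_1\otimes\dots\otimes g_m$ the weight $\sum_iw(g_i)$. Then $G^{(m)}_\bullet$ is $I^{(m)}$-filtered of type $(1,2,\dots,md)$, and $\phi^{(m)}_0$ is surjective. Applying (1) over $S^{(m)}$, we get
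$$\chi(\uy,L)^m\geq\frac{1}{md}\cdot\bigl(\rank G_0\cdot e(I)\bigr)^m.$$
Take $m$-th roots and let $m\to\infty$.\qed

\section{Reduction to characteristic \texorpdfstring{$p>0$}{p>0}}

By Subsection \ref{subsec:tensor}, it remains to prove Theorem \ref{thm:technical}(1) in Setup \ref{setup} when $k$ has characteristic $0$. We construct data $(S',I',L',\uy',G'_\bullet,\phi')$ in characteristic $p>0$, satisfying the hypotheses with the same $d$, $a_i$ and $\rank G_0$, such that
\begin{equation}
\label{eq:goal}
e(I')\geq e(I)\qquad\text{and}\qquad\chi(\uy',L')\leq\chi(\uy,L).
\end{equation}
As in \cite[Section 5]{Ma17} and \cite{OAI26}, we use Artin approximation. Following \cite{OAI26}, we preserve inequalities between multiplicities and not their exact values.

\begin{lemma}
\label{lem:Artin}
Let $A_0$ be a finitely generated $\mathbb{Z}[\uz]$-subalgebra of $k[[\uz]]$, and let $N\geq1$. For every sufficiently large finitely generated subring $D\subseteq k$, there is a map of $\mathbb{Z}[\uz]$-algebras $A_0\to D[[\uz]]$ that agrees modulo $(\uz)^N$ with the inclusion $A_0\subseteq k[[\uz]]$.
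\end{lemma}
\begin{proof}
The inclusion is a solution in $k[[\uz]]$ of the finitely many equations that present $A_0$ over $\mathbb{Z}[\uz]$. By Artin's theorem \cite[Theorem 1.10]{Art69}, there is a solution in the henselization of $k[\uz]_{(\uz)}$ that agrees with it modulo $(\uz)^N$. This solution is defined in an \'etale $k[\uz]$-algebra $E$ with a $k$-point over the origin.

The algebra, the point and the solution descend to an \'etale $D[\uz]$-algebra $E_D$ with a $D$-point, for all sufficiently large $D$. By formal \'etaleness, the point lifts uniquely to a map $E_D\to D[[\uz]]$, compatible with $E\to k[[\uz]]$. So the solution lies in $D[[\uz]]$.
\end{proof}

\subsection{Descent to a finitely generated base}
Fix generators of $\n$ and $I$. For some $h\geq1$ and some nonzero $b\in A$, the following hold:
\begin{enumerate}
\item[(i)] $S=A+\n$, $\ \n^h\subseteq(\uz)S\subseteq I\subseteq\n$, and $I^{\rho+1}\subseteq(\uz)I^\rho$;
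\item[(ii)] $(\uz)^hL\subseteq(\uy)L$, and multiplication by $b$ on $L$ factors through a finite free $S$-module;
\item[(iii)] $G_\bullet$ is an $I$-filtered complex with the given weights, and $\phi$ is a map of complexes with $\phi_0$ surjective.
\end{enumerate}
We may assume that $G_i=0$ for $i>d$. All these objects are finitely presented over $A$, and (i)--(iii) are witnessed by finitely many identities. So they descend to a finitely generated $\mathbb{Z}[\uz]$-subalgebra $A_0\subseteq A$. In particular, $S=S_0\otimes_{A_0}A$ and $L=L_0\otimes_{A_0}A$, where $S_0$ and $L_0$ are finite over $A_0$.

Let $\kappa$ be a field, and let $A_0\to A'=\kappa[[\uz]]$ be any map of $\mathbb{Z}[\uz]$-algebras. Denote base change along it by a prime. Then (i)--(iii) hold for the new data. Fiber dimensions of a finite module are upper semicontinuous and $A_0$ is a domain, so
$$\rank_{A'}S'\geq\rank_{A_0}S_0=e(I)>0.$$
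Together with (i), this shows that $S'$ is a complete local ring of dimension $d$, with maximal ideal $\n'$ and residue field $\kappa$, and that $e(I')=\rank_{A'}S'\geq e(I)$. By (ii), $(L',\uy')$ is a Koszul pair provided that $b'\neq0$.

\subsection{Choice of the specialization}
It remains to choose $A_0\to A'$, with $\kappa$ of positive characteristic, so that $b'\neq0$ and $\chi(\uy',L')\leq\chi(\uy,L)$.

Consider the graded module $H=\bigoplus_j(\uy)^jL/(\uy)^{j+1}L$ over $k[Y_1,\dots,Y_d]$. It is generated by the finite-dimensional space $H_0$, with relations in degrees less than some $t\geq1$. Choose $N\geq ht$ with $b\notin(\uz)^N$.

Let $D\subseteq k$ be a finitely generated subring as in Lemma \ref{lem:Artin}, and put
$$L_D=L_0\otimes_{A_0}D[[\uz]]/(\uz)^N.$$
This is a finite $D$-module, and $L_D\otimes_Dk=L/(\uz)^NL$. After inverting an element of $D$, we may assume that some coefficient of $b$ in degree less than $N$ is a unit of $D$, and that $L_D/(\uy)^jL_D$ is free over $D$ for $j\leq t$. Then the modules $(\uy)^jL_D/(\uy)^{j+1}L_D$ with $j<t$ are projective over $D$, and their formation commutes with base change.

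Let $H_D$ be the graded $D[Y_1,\dots,Y_d]$-module generated by $L_D/(\uy)L_D$, subject to the relations of degree less than $t$ that hold in $\bigoplus_j(\uy)^jL_D/(\uy)^{j+1}L_D$. Since $(\uz)^NL\subseteq(\uy)^tL$, we have $H_D\otimes_Dk=H$. By generic freeness, we may invert one more element so that $H_D$ is free over $D$.

Now choose a map from $D$ to an algebraically closed field $\kappa$ of characteristic $p>0$, and use the composite $A_0\to D[[\uz]]\to\kappa[[\uz]]$. Then $b'\neq0$. We also have $L'/(\uz)^NL'=L_D\otimes_D\kappa$, and $(\uz)^NL'\subseteq(\uy')^tL'$ by (ii). So the graded module $H'=\bigoplus_j(\uy')^jL'/(\uy')^{j+1}L'$ agrees with $H_D\otimes_D\kappa$ in degrees less than $t$. It is generated in degree zero, so it is a quotient of $H_D\otimes_D\kappa$. Therefore $\dim_\kappa H'_j\leq\dim_kH_j$ for all $j$, and (\ref{eq:Serre}) gives $\chi(\uy',L')\leq\chi(\uy,L)$.

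This establishes (\ref{eq:goal}). Applying Subsection \ref{subsec:Frobenius} to $S'$ proves Theorem \ref{thm:technical}(1) for $S$, which completes the proofs of all the results in the introduction.

\end{document}
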